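# An elementary proof of the Sidorenko inequality for determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Csikvári and Szegedy proved that for every graph with $m$ edges and every $x\in[0,1)$, some correlation matrix with entry $x$ on every edge has determinant at least $(1-x^2)^m$. We give a half-page constructive proof. It uses only "volume = base × height" and the AM–GM inequality for two numbers. The same argument determines the equality cases and extends the theorem to a class of unequal edge correlations.

## 1. Known results and what is new

All graphs are finite and simple. For a graph $G$ with $m$ edges, let $\tau(G,x)$ be the largest determinant of a positive definite $V(G)\times V(G)$ matrix with $1$ on the diagonal and $x$ at every edge. Szegedy [4] conjectured the following statement, and Csikvári and Szegedy proved it [2, Theorems 1.4 and 1.5].

**Theorem A (Csikvári–Szegedy).** *If $0\le x<1$, or if $G$ is bipartite and $-1<x<1$, then*
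$$\tau(G,x)\ge(1-x^2)^m .$$

Szegedy [4] had earlier proved this for graphs satisfying Sidorenko's homomorphism inequality and for bipartite graphs satisfying a degree condition.

The only proof of the full theorem that I know of is the one in [2, Sections 2 and 6]. It has five steps:

1. Show that the inverse of the maximizing matrix vanishes at the non-edges.
2. Show that this inverse solves a dual optimization problem.
3. Use a Schur complement computation to build a dual feasible matrix for $G-e$. This suffices when the dual variable $y_e$ satisfies $|y_e|\le x/(1-x^2)$.
4. Use a second such computation to build one for $G/e$. This suffices when $y_e\ge x/(1-x^2)$.
5. Find an edge with $y_e\ge0$ and apply induction.

**What is new.** We keep the idea from [2] of inducting by deletion and contraction, but need none of these five steps. We take an arbitrary edge $e$ and *average* a solution for $G-e$ with a solution for $G/e$. The proof has no maximizer, inverse matrix, duality or case distinction. It works because the induction also controls the non-edges, so it proves a stronger statement.

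Write $D(p)=\det(\langle p_u,p_v\rangle)_{u,v}$ for the Gram determinant of a finite family $p$ of vectors in a Euclidean space.

**Theorem 1.** *Let $0\le x<1$, and let $G$ be a graph with $m$ edges. There are unit vectors $p=(p_v)_{v\in V(G)}$ such that*

- *(i) $\langle p_u,p_v\rangle\le x$ for all $u\ne v$, with equality whenever $uv$ is an edge;*
- *(ii) $D(p)\ge(1-x^2)^m$.*

Theorem A follows at once. The Gram matrix of $p$ has the required entries, and it is positive definite because $D(p)>0$. If $G$ is bipartite and $x<0$, take the vectors for $|x|$ and negate those in one colour class. This changes the sign on every edge and preserves $D(p)$.

Section 2 contains the whole proof of Theorem 1. Section 3 gives consequences.

## 2. The proof

For a sequence of vectors $p=(p_1,\dots,p_n)$, let
$$h_k(p)=\min_{\lambda_1,\dots,\lambda_{k-1}\in\mathbb R}\Big\|p_k-\sum_{j<k}\lambda_jp_j\Big\|^2$$
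be the squared distance from $p_k$ to the span of its predecessors. Gram–Schmidt orthogonalization gives the base × height formula
$$D(p)=h_1(p)\,h_2(p)\cdots h_n(p).$$
For unit vectors, $h_1(p)=1$ and $h_2(p)=1-\langle p_1,p_2\rangle^2$.

**Proof of Theorem 1.** We use induction on $m$. If $m=0$, take orthonormal vectors.

Otherwise, label the vertices $1,\dots,n$ so that $e=\{1,2\}$ is an edge. Let $G/e$ be the simple graph obtained by merging vertex $1$ into vertex $2$. Both $G-e$ and $G/e$ have at most $m-1$ edges. Induction gives vectors $a_1,\dots,a_n$ for $G-e$ and $b_2,\dots,b_n$ for $G/e$. Put $b_1=b_2$, and write $a=(a_1,\dots,a_n)$ and $b=(b_1,\dots,b_n)$.

Since $\langle a_1,a_2\rangle\le x<1=\langle b_1,b_2\rangle$, there is a $t\in[0,1)$ with
$$(1-t)\langle a_1,a_2\rangle+t\langle b_1,b_2\rangle=x .$$
In the orthogonal direct sum of the two spaces, define the unit vectors
$$p_i=\big(\sqrt{1-t}\;a_i,\ \sqrt t\;b_i\big),\qquad\text{so that}\qquad \langle p_i,p_j\rangle=(1-t)\langle a_i,a_j\rangle+t\langle b_i,b_j\rangle .$$

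*Proof of (i).* The pair $\{1,2\}$ satisfies (i) by the choice of $t$. Any other two distinct vertices remain distinct in $G-e$ and in $G/e$, and they remain adjacent in both graphs if they were adjacent in $G$. So (i) holds for that pair in both $a$ and $b$, and hence in $p$.

*Proof of (ii).* For all $\lambda_1,\dots,\lambda_{k-1}$,
$$\Big\|p_k-\sum_{j<k}\lambda_jp_j\Big\|^2=(1-t)\Big\|a_k-\sum_{j<k}\lambda_ja_j\Big\|^2+t\,\Big\|b_k-\sum_{j<k}\lambda_jb_j\Big\|^2 .$$
Minimizing and applying weighted AM–GM gives, for $k\ge3$,
$$h_k(p)\ \ge\ (1-t)\,h_k(a)+t\,h_k(b)\ \ge\ h_k(a)^{1-t}\,h_k(b)^t. \tag{1}$$
Since $h_1(a)h_2(a)\le1$ and $b_1=b_2$, we have
$$\prod_{k\ge3}h_k(a)\ge D(a)\ge(1-x^2)^{m-1},\qquad \prod_{k\ge3}h_k(b)=D(b_2,\dots,b_n)\ge(1-x^2)^{m-1}.$$
Multiplying (1) over $k\ge3$ therefore yields
$$D(p)=(1-x^2)\prod_{k\ge3}h_k(p)\ \ge\ (1-x^2)^m. \qquad\blacksquare$$

The first inequality in (1) is Bergström's classical inequality, and the one-line argument for it above is the standard one; see [1, Chapter 2].

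## 3. Consequences

### 3.1 The entropy form

Theorem A is also stated in [2] as an entropy inequality. For completeness, here is the standard translation.

Let $X=(X_v)$ be a nondegenerate Gaussian Markov random field on $G$. This means that $X$ is a Gaussian vector whose inverse covariance matrix vanishes at all pairs of distinct non-adjacent vertices. Suppose every edge has correlation $x$, with $G$ and $x$ as in Theorem A. Then the differential entropies satisfy
$$H(X)-\sum_{uv\in E(G)}H(X_u,X_v)+\sum_{v\in V(G)}(\deg v-1)H(X_v)\ \ge\ 0 .$$

To see this, let $\Sigma$ be the correlation matrix of $X$. By the formula for Gaussian entropy, the left side equals $\frac12\log\big(\det\Sigma/(1-x^2)^m\big)$. Let $M$ be the matrix constructed above for Theorem A. It agrees with $\Sigma$ wherever $\Sigma^{-1}$ is nonzero, so $\operatorname{tr}(\Sigma^{-1}M)=|V(G)|$. AM–GM for the eigenvalues of $\Sigma^{-1/2}M\Sigma^{-1/2}$ now gives
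$$\det\Sigma\ge\det M\ge(1-x^2)^m.$$
The comparison $\det\Sigma\ge\det M$ is Dempster's maximum entropy property [3].

### 3.2 Equality

**Proposition 2.** *For $0<x<1$, we have $\tau(G,x)=(1-x^2)^m$ if and only if $G$ is a forest.*

The value for trees is already recorded in [2, 4].

**Proof.** Suppose $G$ is a forest. Root each component and list parents before their children. Take any unit vectors with inner product $x$ on the edges. Each root has $h_k\le1$. Each of the $m$ other vertices has $h_k\le1-x^2$, because its parent precedes it. Hence $\tau(G,x)\le(1-x^2)^m$, and Theorem 1 gives equality.

Now suppose $G$ has a cycle. We show by induction on $m$ that (ii) can be made strict. Run the construction with $e$ on a cycle. If we keep the factor $h_2(a)$, the proof gives
$$D(p)\ \ge\ (1-x^2)\left(\frac{D(a)}{1-\langle a_1,a_2\rangle^2}\right)^{1-t}D(b_2,\dots,b_n)^t. \tag{2}$$

If the cycle is a triangle, then $G/e$ has at most $m-2$ edges. Otherwise $G/e$ has a cycle. In both cases we can choose $b$ with $D(b_2,\dots,b_n)>(1-x^2)^{m-1}$. So (2) gives $D(p)>(1-x^2)^m$ when $t>0$. When $t=0$, we have $\langle a_1,a_2\rangle=x$, and (2) gives $D(p)\ge D(a)>(1-x^2)^m$. $\blacksquare$

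### 3.3 Unequal correlations

For unequal edge correlations $x_f$, the analogous bound $\prod_f(1-x_f^2)$ is false in general [2, Section 11]. For example, a triangle with correlations $0,\frac12,\frac12$ has determinant $\frac12<\frac9{16}$. Our proof shows that, for nonnegative correlations, the bound can fail only if some cycle has a unique weakest edge.

**Theorem 3.** *Give each edge $f$ of $G$ a weight $x_f\in[0,1)$. Suppose that on every cycle the smallest weight occurs at least twice. Then there are unit vectors $p=(p_v)$ with $\langle p_u,p_v\rangle=x_{uv}$ for every edge $uv$ and*
$$D(p)\ge\prod_{f\in E(G)}(1-x_f^2).$$

**Proof.** Let $x$ be the largest weight, or $0$ if there are no edges. We use induction on the number of edges, with the added claim that $\langle p_u,p_v\rangle\le x$ for all $u\neq v$. If there are no edges, take orthonormal vectors. Otherwise, choose an edge $e=\{1,2\}$ of weight $x$.

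The graph $G-e$ clearly satisfies the cycle condition. If $w$ is adjacent to both $1$ and $2$, the condition on the triangle $12w$ forces $x_{1w}=x_{2w}$. So $G/e$ inherits well-defined weights. Every cycle of $G/e$ lifts to a cycle of $G$, possibly after inserting $e$. Removing a largest term from a list of at least three numbers preserves the property that the minimum occurs at least twice. Hence $G/e$ also satisfies the cycle condition.

Induction now gives families $a_1,\dots,a_n$ for $G-e$ and $b_2,\dots,b_n$ for $G/e$. In each family, distinct vertices have inner product at most $x$, and the Gram determinant is at least $P=\prod_{f\ne e}(1-x_f^2)$.

Define $b_1$, $t$ and $p$ as in Section 2. Then $\langle p_1,p_2\rangle=x$. Every other edge $f$ has inner product $x_f$ in both $a$ and $b$, and hence in $p$. The upper bound $x$ is preserved in the same way. Finally, multiplying (1) over $k\ge3$ gives $D(p)\ge(1-x^2)P$. $\blacksquare$
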